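\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fb}{\mathfrak b}
\newcommand{\MM}{\mathbb M}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title[Smooth Virasoro modules]{The Morita problem\\ for smooth Virasoro modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
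We prove that the categories of smooth modules over the Virasoro
algebra with different central charges are never equivalent. In
particular, the completed enveloping algebras are pairwise
non-isomorphic.

The proof uses families of modules carrying an action of a ring
of differential operators. The highest weight modules turn out to
be the only simple modules that cannot move in such a family. We
also show that every finitely generated smooth module over the
Virasoro or the Witt algebra is noetherian.
\end{abstract}

\maketitle

\section{Introduction}
Let $\fv$ be the Virasoro algebra, with the usual basis $L_n$,
$n\in\Z$, and $C$. A $\fv$-module is \emph{smooth} if each of its
vectors is killed by $L_n$ for $n\gg0$. For $c\in\C$ denote by
$\Sm_c$ the category of smooth modules on which $C$ acts by $c$.
This is the category of all modules over the universal Virasoro
vertex algebra. It is also the category of discrete modules over
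the completed enveloping algebra $\tilde\U_c$.

Given a family of algebras, one asks which of its members are
isomorphic and which are Morita equivalent. For the central
quotients of $\U\mathfrak{sl}_2$ these questions were answered by
Dixmier~\cite{Dix} and Hodges~\cite{Hod}. The answers are
different, since translation functors provide equivalences between
non-isomorphic algebras. In this paper we settle both questions
for the family $\tilde\U_c$: \emph{the $\C$-linear category
$\Sm_c$ determines $c$}, see Theorem~\ref{ThMorita}. We are not
aware of an earlier result on either question for these algebras.

There are two difficulties. First, an equivalence need not respect
$L_0$, so it is not clear that it preserves highest weight
modules. Second, the submodule structure of Verma modules does not
determine $c$: for all $c$ outside a countable set they have
length one or two. We shall therefore have to recover from the
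category the algebraic structure on the line of highest weights.

\subsection{Families with a connection}
If a simple smooth module is not of highest weight, then it has a
\emph{top mode} $L_N$, $N\ge1$, which acts injectively on the
vectors killed by all higher modes. We use the top mode to include
the module in a non-constant family that admits a connection. We
then show that a highest weight module does not belong to such a
family, provided that the family is finitely generated and has
simple fibers. This describes highest weight modules in
categorical terms, see Theorem~\ref{ThStat}.

To work with subquotients of families we need to know that
finitely generated smooth modules are noetherian. This is
Theorem~\ref{ThNoeth}. Note that the ring $\U\fv$ itself is not
noetherian, by a theorem of Sierra and Walton~\cite{SW}.

\subsection{Relation to results of V.~Mazorchuk and K.~Zhao}
It is proved in~\cite{MZ} that a simple smooth module either is of
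highest weight or is induced from a simple module over a
finite-dimensional solvable Lie algebra, and that these induced
modules are simple when the top mode is injective. Our
Lemmas~\ref{LmMeet} and~\ref{LmFirst} are versions of their
arguments for modules that are not simple. We prove the first one
by means of a filtration in which the top mode has degree zero. A
filtration of this kind is used for affine algebras in~\cite{Fed}.

The other input is the description of Verma modules due to Kac and
to Feigin and Fuchs~\cite{FF}. We state what we need
in~\S\ref{VERMA}.

\section{Main results}
\subsection{Notation}
The ground field is $\C$, and all functors are $\C$-linear. The
element $C\in\fv$ is central, and
\[
 [L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\,\delta_{m,-n}C.
\]
Let $\fv_-$ be the span of the $L_n$ with $n<0$, and let $\fb$ be
the span of $C$ and the $L_n$ with $n\ge0$. For $N\ge0$ let
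$\fv_{>N}$ be the span of the $L_n$ with $n>N$; it is an ideal
of~$\fb$. We set
\[
 A_N:=\U(\fb/\fv_{>N}),\qquad
 \tilde\U_c:=\varprojlim_N\,
 \U\fv/\bigl(\U\fv\cdot(C-c)+\U\fv\cdot\fv_{>N}\bigr).
\]
The ring $A_N$ is noetherian, and $A_0=\C[L_0,C]$. For $N\ge1$ the
element $L_N\in A_N$ commutes with $C,L_1,\ldots,L_N$ and
satisfies
\begin{equation}\label{normal}
 L_NL_0=(L_0+N)L_N.
\end{equation}
Thus the kernels and the images of the powers of $L_N$ in an
$A_N$-module are submodules.

For an $A_N$-module $E$ we have the smooth module
\[
 \Ind E:=\U\fv\otimes_{\U\fb}E=\U\fv_-\otimes E.
\]
The functor $\Ind$ is exact and faithful. We say that
$L_{-j_1}\cdots L_{-j_k}e$, where $j_i>0$ and $e\in E$, has
\emph{level} $j_1+\ldots+j_k$.

\subsection{Recollection on Verma modules}\label{VERMA}
Denote by $M_c(h)$ the Verma module of highest weight $h$, and by
$L_c(h)$ its simple quotient. A \emph{singular vector} is an
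eigenvector of $L_0$ killed by $\fv_{>0}$. Write
$c=13-6(\tau+\tau^{-1})$, and for positive integers $r,s$ set
\[
 h_{r,s}(\tau):=\frac{c-1}{24}+\frac{(r\tau-s)^2}{4\tau}.
\]
The following facts can be found in~\cite{FF}
and~\cite[Ch.~4--6]{IK}.
\begin{itemize}
\item[(V1)] $M_c(h)$ is reducible if and only if
 $h=h_{r,s}(\tau)$ for some $r,s$. In this case it contains a
 copy of $M_c(h+rs)$.
\item[(V2)] Every submodule of $M_c(h)$ is generated by at most
 two singular vectors.
\item[(V3)] If $\tau\notin\Q$ and $h=h_{r,s}(\tau)$, then
 $M_c(h+rs)$ is the only non-zero proper submodule of $M_c(h)$.
\item[(V4)] If $\Hom(M_c(h'),M_c(h))\ne0$, then $h'$ is obtained
 from $h$ by finitely many steps of the form
 $h_{r,s}(\tau)\mapsto h_{r,s}(\tau)+rs$.
\end{itemize}

\subsection{The Morita problem}
\begin{theorem}\label{ThMorita}
Let $\Phi:\Sm_c\to\Sm_{c'}$ be an equivalence of categories. Then
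$c=c'$, and $\Phi(M_c(h))\approx M_c(h)$ for all but finitely many
$h$.
\end{theorem}

\begin{corollary}
If $\tilde\U_c$ and $\tilde\U_{c'}$ are isomorphic as topological
$\C$-algebras, then $c=c'$.
\end{corollary}

\subsection{The noetherian property}
\begin{theorem}\label{ThNoeth}
Every finitely generated smooth $\fv$-module is noetherian.
\end{theorem}

\begin{remarks}
1. We do not assume here that $C$ acts by a scalar. The case $C=0$
is that of the Witt algebra.

2. The Lie algebra $\fv_{>N}$ is generated by
$L_{N+1},\ldots,L_{2N+2}$. Hence the theorem shows that every left
ideal of $\U\fv$ containing some $\fv_{>N}$ is finitely generated.
\end{remarks}

\subsection{Stationary modules}
Let $T$ be a non-empty Zariski open subset of the affine line with
coordinate $t$. Let $\cO$ be its ring of functions and $\cD$ its
ring of differential operators. A \emph{$\cD$-family} over $T$ is
an object $\F$ of $\Sm_c$ together with a homomorphism of algebras
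$\cD\to\End_\fv(\F)$, such that $\F=\cO\cdot\F^0$ for some
finitely generated $\fv$-submodule $\F^0$. Its \emph{fiber} at
$a\in T$ is
\[
 \F|_a:=\F/(t-a)\F.
\]
We use the same notation for any $\C[t]$-module.

We call a simple object $S$ of $\Sm_c$ \emph{stationary} if the
following holds: whenever all fibers of a $\cD$-family are simple
and one of them is isomorphic to $S$, all of them are isomorphic
to $S$.

\begin{theorem}\label{ThStat}
A simple object of $\Sm_c$ is stationary if and only if it is a
highest weight module.
\end{theorem}

\begin{remarks}
1. By Theorem~\ref{ThNoeth} the finitely generated objects of
$\Sm_c$ are exactly the noetherian ones. Thus an equivalence of
categories preserves $\cD$-families, their fibers, and stationary
objects.

2. The Morita problem can also be stated for smooth modules over
affine Kac--Moody algebras and W-algebras. We do not solve it in
those cases.
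\end{remarks}

\section{Proofs of main results}
\subsection{Induced modules}
We call an $A_N$-module $E$ \emph{regular} in the following two
cases:
\begin{itemize}
\item $N\ge1$, and $L_N$ is injective on $E$;
\item $N=0$, $C$ acts by a scalar, and $L_0$ has no eigenvectors
 in $E$.
\end{itemize}

\begin{lemma}\label{LmMeet}
Let $E$ be a regular $A_N$-module. Then every non-zero submodule
of $\Ind E$ has non-zero intersection with $E$. If $N\ge1$, then
$(\Ind E)^{\fv_{>N}}=E$.
\end{lemma}
\begin{proof}
Let $N\ge1$. For $j\ge1$ set
\[
 \deg L_{-j}=j+\tfrac12,\qquad \deg L_{N+j}=-j-\tfrac12,
\]
and give degree zero to $C,L_0,\ldots,L_N$. The commutation
relations show that the bracket of two basis elements is a
combination of basis elements whose degrees do not exceed the sum
of the two degrees. For $[L_{-i},L_{-j}]$ the inequality is
strict. It is also strict for $[L_n,L_{-j}]$ with $n\ge N$, with
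the exception of
\[
 [L_{N+j},L_{-j}]=(N+2j)L_N.
\]

We get a filtration on $\U\fv$; let $F_d:=(\U\fv)_{\le d}\cdot E$.
By the PBW theorem, $F_d$ is spanned by the vectors
$L_{-j_1}\cdots L_{-j_k}e$ with $\sum(j_i+\frac12)\le d$. In
particular, $F_0=E$ and $F_d=0$ for $d<0$. We have
\[
 \gr\Ind E=\C[y_1,y_2,\ldots]\otimes E.
\]
Here $L_{-j}$ acts as multiplication by $y_j$, and $L_{N+j}$ acts
as $(N+2j)\,\partial/\partial y_j\otimes L_N$.

Take a non-zero $w\in\Ind E$. Let $y_{j_1}\cdots y_{j_k}$ be a
monomial that enters the symbol of~$w$ with a non-zero coefficient
$e\in E$. The operator $\partial_{y_{j_1}}\cdots\partial_{y_{j_k}}$
kills all other monomials of the same degree. Therefore
$L_{N+j_1}\cdots L_{N+j_k}w$ lies in $F_0=E$ and is a non-zero
multiple of $L_N^ke\ne0$. If $w\notin E$, then $k\ge1$, so $w$ is
not $\fv_{>N}$-invariant. This proves both statements.

Let $N=0$. Write the component of $w\ne0$ of the largest level,
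say $n$, as $\sum_\lambda u_\lambda e_\lambda$, where the
$u_\lambda$ form a basis of the level $n$ part of $\U\fv_-$. Let
$u'_\mu$ be a basis of the opposite part of $\U\fv_{>0}$. Then
\[
 u'_\mu w=\sum_\lambda S_{\mu\lambda}(L_0)e_\lambda\in E,
\]
where $S$ is the Shapovalov matrix. By~(V1), $\det S$ is a
non-zero polynomial. Since $E$ is torsion free over $\C[L_0]$,
some $u'_\mu w$ is non-zero.
\end{proof}

\begin{lemma}\label{LmNilp}
Let $n\ge1$. In a smooth module the vectors killed by a power of
$L_n$ form a submodule.
\end{lemma}
\begin{proof}
Let $L_n^iv=0$. Then for $k\ge i$ we have
\[
 L_n^kL_mv=\sum_{j<i}\binom kj
 \bigl((\ad L_n)^{k-j}L_m\bigr)L_n^jv.
\]
For large $k$ the element in parentheses is a multiple of
$L_{m+(k-j)n}$, and it kills $L_n^jv$ for each $j<i$.
\end{proof}

\begin{lemma}\label{LmFirst}
Let $Q$ be a non-zero object of $\Sm_c$. There is a non-zero
subspace $E\subset Q$, stable under $\End_\fv(Q)$, such that $E$
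and $Y:=\U\fv\cdot E$ satisfy one of the following conditions.
\begin{itemize}
\item[(I)] $E$ is a regular $A_N$-module for some $N\ge0$, and
 $Y=\Ind E$.
\item[(II)] The non-zero vectors of $E$ are singular and have the
 same weight.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N\ge0$ be the smallest integer such that
$Q^{\fv_{>N}}\ne0$. If $N=0$ and $L_0$ has an eigenvector in this
space, take the corresponding eigenspace for $E$. We get~(II).

Otherwise set $E:=Q^{\fv_{>N}}$. This $A_N$-module is regular: for
$N\ge1$ the kernel of $L_N$ in $E$ is $Q^{\fv_{>N-1}}=0$. By
Lemma~\ref{LmMeet} the map $\Ind E\to Q$ is injective.
\end{proof}

\subsection{Proof of Theorem~\ref{ThNoeth}}
A finitely generated smooth module is a quotient of $\Ind E$ for
some $N$ and some finitely generated $A_N$-module $E$. We shall
prove by induction on $N$ that all such modules $\Ind E$ are
noetherian.

\emph{Step 1.} Let $N\ge1$, and let $P\subset\Ind E$ be a
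submodule. We have to show that $P$ is finitely generated. The
submodule $\Ind(P\cap E)\subset P$ is finitely generated. Passing
to the quotient by it, we may assume that $P\cap E=0$.

Let $E'\subset E$ consist of the vectors killed by a power of
$L_N$. Then $E/E'$ is regular. We claim that $P\subset\Ind E'$.
Indeed, otherwise Lemma~\ref{LmMeet}, applied to the image of $P$
in $\Ind(E/E')$, gives a vector $e+w\in P$ with
$e\in E\setminus E'$ and $w\in\Ind E'$. By Lemma~\ref{LmNilp},
$L_N^kw=0$ for some $k$. Then $L_N^ke\in P\cap E=0$, which is a
contradiction.

Since $E$ is noetherian, the kernels of the powers of $L_N$ form a
finite filtration of $E'$. Its factors are finitely generated
$A_{N-1}$-modules. By induction $\Ind E'$ is noetherian, so $P$ is
finitely generated.

\emph{Step 2.} Let $N=0$. We use induction on the dimension $d$ of
the support of $E$. It is enough to consider $E=R$, where $R$ is a
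quotient of $A_0$ by a prime ideal. If $d=0$, then $\Ind R$ is a
Verma module, and we apply~(V2).

Let $d\ge1$. Denote by $\tilde R$ the normalization of $R$, by $K$
its field of fractions, and by $h,c\in R$ the images of $L_0,C$.
Then $\Ind R$ is contained in the Verma module $M_{\tilde R}(h)$
over $\tilde R$, so it suffices to show that the latter is a
noetherian $\fv$-module.

We claim the following. Let $n\in\Z$, and let $H$ be a quotient of
$M_{\tilde R}(h+n)$ by a $\fv\otimes\tilde R$-submodule graded by
level. \emph{If $H$ is torsion free over $\tilde R$ and
$H\otimes_{\tilde R}K$ is simple, then $H$ is a noetherian
$\fv$-module.}

Let $v$ be the highest weight vector of $H$. Let $P\subset H$ be a
non-zero $\fv$-submodule, let $0\ne w\in P$, and let $w_l$ be the
component of $w$ of the largest level $l$. By simplicity there is
$u\in\U\fv_{>0}$ lowering the level by $l$ such that $uw_l=fv$
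with $0\ne f\in\tilde R$. Then $uw=fv$, and so $P\supset Rfv$.
Thus $H/P$ is a quotient of $\Ind(\tilde R/Rf)$, where $L_0$ acts
by $h+n$. The $A_0$-module $\tilde R/Rf$ is finitely generated,
and its support has dimension less than $d$. Hence $H/P$ is
noetherian for every $P\ne0$, and the claim follows.

\emph{Step 3.} If the Verma module over $K$ is simple, we apply
the claim to $M_{\tilde R}(h)$. Suppose that it is not simple. The
field $\bar K$ is abstractly isomorphic to $\C$, so (V1) and~(V3)
hold over it. We get $h=h_{r,s}(\tau)$, where $\tau\in\bar K$ and
$c=13-6(\tau+\tau^{-1})$. Hence $K\subset\C(\tau)$. It follows
that $\tau$ is transcendental over $\C$ and that $\tilde R$ is the
ring of functions on a smooth affine rational curve. In
particular, $\tilde R$ is a principal ideal domain.

By~(V3) the singular vectors of level $rs$ span a line, which is
defined over $K$. Choose $\chi\in M_{\tilde R}(h)$ on this line
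that is non-zero modulo every maximal ideal of $\tilde R$. It
defines a map
\[
 M_{\tilde R}(h+rs)\to M_{\tilde R}(h).
\]
Since $\U\fv_-$ has no zero divisors, this map is injective modulo
every maximal ideal. On each level it is a map of free modules of
finite rank. Therefore it is injective, and its cokernel is
torsion free. By~(V3) both the source and the cokernel become
simple over $K$. They are noetherian by Step~2, and the theorem is
proved.\qed

\subsection{Subquotients of $\cD$-families}
\begin{lemma}\label{LmFlat}
Let $\F$ be a $\cD$-family over $T$.

{\rm(a)} $\F$ is a noetherian $\U\fv\otimes\cO$-module. Hence all
its $\U\fv\otimes\cD$-subquotients are $\cD$-families.

{\rm(b)} For $a\in T$ the operator $t-a$ is injective on $\F$.
Hence taking the fiber at $a$ preserves short exact sequences of
$\cD$-families.
\end{lemma}
\begin{proof}
By Theorem~\ref{ThNoeth} the module $\F^0$ is noetherian. By the
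Hilbert basis theorem for modules, $\F^0[t]$ is noetherian over
$\U\fv[t]$. Its localization $\F^0\otimes\cO$ surjects onto~$\F$.
This gives~(a).

The vectors killed by a power of $t-a$ form a
$\U\fv\otimes\cD$-submodule. By~(a) it is killed by $(t-a)^m$ for
some $m$. If $m>0$, then it is also killed by
$[\partial_t,(t-a)^m]=m(t-a)^{m-1}$. Hence this submodule is zero.
\end{proof}

We shall use the following observation twice. Let $x$ and $t$ be
commuting operators on a vector space $E$.
\begin{equation}\label{snake}
\parbox{0.8\textwidth}{If $x$ is injective on $E$ and $t-a$ is
injective on $E/xE$, then $x$ is injective on $E|_a$.}
\end{equation}
Indeed, $xe=(t-a)e'$ implies that $e'=xe''$, and then
$e=(t-a)e''$.

\subsection{Highest weight modules are stationary}
One half of Theorem~\ref{ThStat} follows from the next statement.

\begin{proposition}
Let $\F$ be a $\cD$-family with $\F|_a\approx L_c(h)$ for some
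$a\in T$. Then $L_c(h)$ is a subquotient of every fiber of $\F$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{LmFirst} to $\F$, then to $\F/Y$, and so on. By
Lemma~\ref{LmFlat}(a) we get a finite filtration of $\F$ by
$\cD$-families, whose factors are of type~(I) or~(II). By
Lemma~\ref{LmFlat}(b) it induces a filtration of each fiber of
$\F$, whose factors are the fibers of the factors.

Let $Y=\Ind E$ be a factor of type~(I). We claim that $Y|_a=0$.
Set $x=L_N$ if $N\ge1$; if $N=0$, set $x=L_0-\mu$ with an
arbitrary $\mu\in\C$. Then $xE$ is an $A_N\otimes\cD$-submodule of
$E$, so $\Ind(E/xE)$ is a $\cD$-family. By Lemma~\ref{LmFlat}(b),
$t-a$ is injective on $E/xE$. By~\eqref{snake}, $x$ is injective
on $E|_a$. On the other hand, $Y|_a=\Ind(E|_a)$ is a subquotient
of $L_c(h)$. On it $L_0$ is diagonalizable and $L_N$ is locally
nilpotent for $N\ge1$. Hence $E|_a=0$.

It follows that there is a factor $Y=\U\fv\cdot E$ of type~(II).
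Let $h'$ be the weight of $E$. Then $Y=\U\fv_-\cdot E$, so $E$ is
the whole weight space of weight $h'$ in $Y$. Finitely many
vectors of $E$ generate $Y$ over $\U\fv\otimes\cO$, and they must
generate $E$ over $\cO$. By Lemma~\ref{LmFlat}(b), $E$ is a free
$\cO$-module of positive rank. Thus for every $b\in T$ the fiber
$Y|_b$ contains a singular vector of weight $h'$. Taking $b=a$ we
get $h'=h$, and the proposition follows.
\end{proof}

\subsection{End of proof of Theorem~\ref{ThStat}}
Let $S\in\Sm_c$ be simple and not of highest weight. By
Lemma~\ref{LmFirst}, $S=\Ind E$ for a regular $A_N$-module $E$,
which has to be simple. Simple $A_0$-modules are one-dimensional,
so $N\ge1$.

Consider the following automorphisms of $A_N$, both fixing $C$:
\begin{align*}
 \alpha_t&:\ L_0\mapsto L_0+tL_N,\quad L_n\mapsto L_n
 \ \ (1\le n\le N),&& t\in\C,\\
 \beta_t&:\ L_n\mapsto t^nL_n\ \ (0\le n\le N),&& t\in\C^\times.
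\end{align*}
Let $A_N$ act on $E[t]$ through $\alpha_t$ and on $E[t,t^{-1}]$
through $\beta_t$. These actions commute with the operators
\[
 \nabla_\alpha:=\partial_t-\frac1NL_N,\qquad
 \nabla_\beta:=\partial_t+\frac1tL_0,
\]
respectively, where $L_N$ and $L_0$ refer to the original action
on $E$. Each of the two modules is generated over $A_N\otimes\cO$
by any non-zero vector of $E$. Applying $\Ind$, we get two
$\cD$-families having $S$ as a fiber. Their fibers are induced
from the twists of $E$, so they are simple by Lemma~\ref{LmMeet}.

Suppose that $S$ is stationary. By the second statement of
Lemma~\ref{LmMeet}, all twists of $E$ by $\alpha_t$ and $\beta_t$
are isomorphic to $E$.

We first show that $L_N$ has an eigenvector in $E$. Write
$E=A_N/\sum_{j=1}^lA_Nu_j$. The homomorphisms from $E$ to its
twist by $\alpha_t$ correspond to the solutions $e\in E$ of
\begin{equation}\label{system}
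 \alpha_t(u_j)e=0,\qquad j=1,\ldots,l.
\end{equation}
Represent $E$ as a union of finite-dimensional subspaces
$E_1\subset E_2\subset\ldots$. Since $\C$ is uncountable, there is
$k_0$ such that~\eqref{system} has a non-zero solution in
$E_{k_0}$ for infinitely many $t$. The system is polynomial in
$t$, so it has a non-zero solution in $E_{k_0}[t]$.

Let $H\subset E[t]$ be the module of all polynomial solutions. For
every $k$ the quotient of $E_k[t]$ by $H\cap E_k[t]$ is torsion
free, so $H\cap E_k[t]$ is a direct summand. Its fiber at $t=0$
embeds in $\End_{A_N}(E)$, which is $\C$ by Dixmier's form of
Schur's lemma. Hence for $k\ge k_0$ this summand has rank one, and
$H=\C[t]e(t)$ for a single $e(t)\ne0$.

The operator $\nabla_\alpha$ preserves $H$ and does not increase
the degree in $t$. Therefore $\nabla_\alpha e(t)=\gamma e(t)$ with
$\gamma\in\C$. It follows that the leading coefficient of $e(t)$
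is an eigenvector of $L_N$. Its eigenvalue $\mu$ is non-zero,
since $E$ is regular.

By~\eqref{normal} the vectors killed by a power of $L_N-\mu$ form
a submodule of $E$. Thus $\mu$ is the only eigenvalue of $L_N$ on
$E$. But on the twist of $E$ by $\beta_2$ this operator has the
eigenvalue $2^N\mu\ne\mu$. This contradiction completes the proof
of Theorem~\ref{ThStat}.\qed

\subsection{The image of the universal Verma module}
Let $\Phi:\Sm_c\to\Sm_{c'}$ be an equivalence. By
Theorem~\ref{ThStat} it takes simple highest weight modules to
simple highest weight modules.

\begin{proposition}\label{PrRational}
There is a rational function $f$ such that
$\Phi(M_c(a))\approx M_{c'}(f(a))$ for all but finitely many
$a\in\C$.
\end{proposition}
\begin{proof}
Set $\MM:=\Ind\C[t]$, where $L_0$ acts on $\C[t]$ by $t$ and $C$
acts by $c$. This is a cyclic $\fv$-module with an endomorphism
$t$, and $\MM|_a=M_c(a)$. By Lemma~\ref{LmMeet} every non-zero
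submodule of $\MM$ contains $g(t)\MM$ for some non-zero polynomial
$g$. The object $\Phi(\MM)$ with the endomorphism $\Phi(t)$, which
we again denote by $t$, is noetherian and has the same property.

Let $E\subset Y\subset\Phi(\MM)$ be as in Lemma~\ref{LmFirst}. The
quotient $\Phi(\MM)/Y$ is killed by a non-zero polynomial in $t$,
so
\begin{equation}\label{fibers}
 Y|_a\approx\Phi(\MM)|_a=\Phi(M_c(a))
\end{equation}
for all but finitely many $a$. By~(V1), for $a$ outside a
countable set these are pairwise non-isomorphic simple highest
weight modules. This excludes type~(II), in which all fibers are
generated by singular vectors of one fixed weight.

Thus $Y=\Ind E$, where $E$ is a regular $A_N$-module. It is
finitely generated, because $Y$ is noetherian. Suppose that
$N\ge1$. The space $E/L_NE$ has at most countable dimension, so
$t$ has at most countably many eigenvalues on it.
By~\eqref{snake}, $L_N$ is injective on $E|_a$ for $a$ outside a
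countable set. For such $a$ the module $\Ind(E|_a)$ cannot be a
non-zero highest weight module. Hence $N=0$.

Now $E$ is a finitely generated $\C[t,L_0]$-module. By generic
freeness it becomes free over $\C[t,g^{-1}]$ after inverting a
suitable non-zero $g\in\C[t]$. Its rank is one, since
$\Ind(E|_a)$ is simple for infinitely many $a$. Therefore $L_0$
acts on it by some $f\in\C[t,g^{-1}]$, and $Y|_a=M_{c'}(f(a))$
whenever $g(a)\ne0$. It remains to use~\eqref{fibers}.
\end{proof}

\begin{corollary}
We have $f(t)=t+b$ for some $b\in\C$.
\end{corollary}
\begin{proof}
Verma modules of different weights are not isomorphic, so $f$ is
not constant. The function attached to a quasi-inverse of $\Phi$
is inverse to $f$. Thus $f$ has degree one.

Set $a_n:=h_{n,1}(\tau)$. Both $a_n$ and $a_n+n$ tend to infinity.
By~(V1) and the proposition, for all large $n$ we have
\begin{equation}\label{hom}
 \Hom\bigl(M_{c'}(f(a_n+n)),M_{c'}(f(a_n))\bigr)\ne0.
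\end{equation}
Hence $f(a_n+n)-f(a_n)$ is a positive integer. This is impossible
if $f(\infty)$ is finite, so $f(t)=kt+b$. Then $kn$ is a positive
integer for all large $n$, so $k$ is a positive integer. The same
argument applies to $f^{-1}$, whence $k=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThMorita}}
For $\tau\notin\Q$ set $\Lambda(\tau):=\{\tau,\tau^{-1}\}$. For
$\tau=p/q$ with coprime non-zero integers $p,q$ set
\[
 \Lambda(\tau):=\{\tau,\ \tau^{-1},\ pq,\ (pq)^{-1}\}.
\]

\begin{lemma}\label{LmPrime}
Let $n$ be a prime number, and let $\Hom(M_c(h+n),M_c(h))\ne0$.
Then for some $\sigma\in\Lambda(\tau)$ we have
\[
 h=\frac{c-1}{24}+\frac{(n\sigma-1)^2}{4\sigma}.
\]
\end{lemma}
\begin{proof}
If $\tau\notin\Q$, then (V1) and~(V3) give $h=h_{r,s}(\tau)$ with
$rs=n$. We can take $\sigma=\tau$ or $\sigma=\tau^{-1}$.

Let $\tau=p/q$. For $m\in\Z$ set
$h(m):=\frac{c-1}{24}+\frac{m^2}{4pq}$. A step in~(V4) takes
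$h(rp-sq)$ to $h(rp+sq)$. Hence $h=h(m)$ and $h+n=h(m')$, where
\[
 m'\equiv\pm m\pmod{2p},\qquad m'\equiv\pm m\pmod{2q},
\]
and the two signs are independent. Replacing $m'$ by $-m'$ if
necessary, we may assume that the second sign is plus.

If the first sign is minus, write $m'+m=2pr$ and $m'-m=2qs$. Then
$m=pr-qs$. If it is plus, write $m'+m=2r$ and $m'-m=2pqs$. Then
$m=r-pqs$. In both cases $r$ and $s$ are integers, and
$n=h(m')-h(m)=rs$. Since $n$ is prime, $\pm m$ is one of
\[
 pn-q,\qquad qn-p,\qquad pqn-1,\qquad n-pq.
\]
These correspond to $\sigma=p/q$, $q/p$, $pq$, and $(pq)^{-1}$.
\end{proof}

Write $c'=13-6(\tau'+1/\tau')$. We apply the lemma
to~\eqref{hom}, where $f(t)=t+b$. The set $\Lambda(\tau')$ is
finite, so there is $\sigma\in\Lambda(\tau')$ such that
\[
 \frac{c-1}{24}+\frac{(n\tau-1)^2}{4\tau}+b
 =\frac{c'-1}{24}+\frac{(n\sigma-1)^2}{4\sigma}
\]
for infinitely many primes $n$. Then this is an identity of
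polynomials in $n$. It gives
\[
 \tau=\sigma\in\Lambda(\tau'),\qquad b=\frac{c'-c}{24}.
\]
By symmetry, $\tau'\in\Lambda(\tau)$.

Suppose that $\tau$ is neither $\tau'$ nor $1/\tau'$. Then
$\tau'=p'/q'$ is rational and $\tau=(p'q')^{\pm1}$. For such
$\tau$ we have $\Lambda(\tau)=\{\tau,\tau^{-1}\}$, and this set
does not contain $\tau'$, a contradiction. Hence $c=c'$ and $b=0$.
The statement about Verma modules now follows from
Proposition~\ref{PrRational}.\qed

\end{document}
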